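# Interactive Bit Commitment in PR-Box Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

The goal of this work is to decide whether two mistrustful parties can commit a bit in the theory of no-signalling boxes, with any finite number of rounds and arbitrary multipartite correlations. The answer depends on the transformations. If every consistent transformation is allowed, the cheating probabilities of a perfectly correct protocol obey $P_AP_B\ge 1/2$. This proves, for box theory, a conjecture of Short, Gisin and Popescu. The bound is tight along the whole curve, so the optimal cheating probability is $1/\sqrt2$, below the quantum optimum $0.739$. If the same states and measurements are kept but measured boxes are consumed, a protocol with $n$ untrusted PR boxes is perfectly concealing and binding with error $(7/8)^n$.

## Introduction

One way to learn which principle is responsible for a quantum no-go theorem is to test the theorem in a theory where that principle fails. Bit commitment is a natural case. Alice must fix a bit so that she cannot change it later and Bob cannot read it yet. Quantum theory forbids this [1], and so do the operational probabilistic theories (OPTs) with purification studied in Ref. [2]. The theory of Popescu–Rohrlich (PR) boxes [3, 4] has entanglement but no purification.

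Boxes supplied by a trusted source do allow bit commitment [5, 6]. So do nonclassical theories without entanglement, as shown by Barnum, Dahlsten, Leifer and Toner [7], who asked which theories with entanglement allow it. Short, Gisin and Popescu [8] conjectured that commitment is impossible once all no-signalling boxes and their dynamics are available. They added that limiting these resources could make it possible.

Giannelli [9] proved the impossibility of perfect commitment in PR-box theory under three restrictions: bipartite correlations, pure input states and reversible transformations. That work also proposed a tripartite protocol as a candidate for perfect security.

The closest quantitative results are the following. Sikora and Selby [10] obtained $P_AP_B\ge1/2$ from purification and the no-restriction hypothesis, for a commitment made of one message. Winczewski *et al.* [11] replaced purification by a complete extension postulate, which no-signalling boxes satisfy. These arguments steer a state held by Bob. For interactive coin flipping, Sikora and Selby [12] derived the analogous bound, but they assumed a duality between the strategies of the two parties.

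Interaction is a real obstacle. The proofs of Refs. [2, 9] use the fact that every causally ordered channel is a sequence of channels with memory. This is false for boxes: teleportation defines a causally ordered channel, and box theory has no teleportation [4, 13]. We therefore determine which strategies boxes can realize (Theorem 1). From this we obtain the no-go theorem for all finite protocols (Theorem 2) and then show that it is optimal (Theorem 3). Finally, we prove that the conclusion is reversed by restricting the transformations alone (Theorem 4).

The first Chapter presents the theory and two storage lemmas. The second defines the protocol and characterizes the strategies. The third contains the no-go theorem and the optimal protocol. The fourth contains the secure protocol for single-use boxes.

## Chapter 1. PR-Boxes as an OPT

In this Chapter we place boxes in a larger family of systems. We then show that every member of the family can be stored in the elementary box, the *squit*, given enough copies.

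### 1.1 States and transformations

All groups have the form $G=\mathbb F_2^d$. We write $\mathbb E$ for the uniform average, $\chi_t(g)=(-1)^{t\cdot g}$ for the characters, and $\hat f(t)=\mathbb E[f\chi_t]$.

**Definition 1 (System).** A system $X$ is a group $G_X$ with a *spectrum* $\Lambda_X\subseteq G_X$ containing $0$. Let $V_X$ be the real span of the $\chi_t$ with $t\in\Lambda_X$, and let $e(f)=\mathbb E f$.

- A *state* is a function $f\in V_X$ with $f\ge0$ and $e(f)=1$.
- The *composite* $XY$ has group $G_X\times G_Y$ and spectrum $\Lambda_X\times\Lambda_Y$.
- A *channel* $X\to Y$ is a linear map $V_X\to V_Y$ that preserves nonnegativity and $e$.

A *classical register* has $\Lambda_X=G_X$, and its states are probability densities. A *measurement* is a channel into a register.

A *box* with input $x\in\mathbb F_2^p$ and output $a\in\mathbb F_2^r$ has states $f(x,a)=2^rP(a|x)$. Its spectrum omits exactly the characters that depend on $x$ but not on $a$. The squit is the case $p=r=1$.

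A function belongs to the space of a composite of boxes exactly when averaging over any one output removes the dependence on the corresponding input. The states of the composite are therefore all the multipartite no-signalling distributions. The *full theory* consists of boxes, registers, their composites and all channels between them. The other systems of Definition 1 are auxiliary.

The first lemma is standard for boxes [4, 13].

**Lemma 1 (Kernels).** *Every channel $\mathcal T:X\to Y$ has a kernel $\kappa\ge0$ such that $(\mathcal Tf)(h)=\mathbb E_g[\kappa(g,h)f(g)]$ for all $f\in V_X$. Parallel compositions of channels are channels.*

*Proof.* For fixed $h$, the functional $f\mapsto(\mathcal Tf)(h)$ is nonnegative whenever all the evaluations $f\mapsto f(g)$ are. By Farkas' lemma it is a nonnegative combination of them. A product of nonnegative kernels is nonnegative, which gives the second claim. ∎

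### 1.2 Storing systems in squits

We say that $X$ is *stored* in $X'$ if there are channels $\mathcal E:X\to X'$ and $\mathcal D:X'\to X$ with $\mathcal D\mathcal E=\mathrm{id}$. This relation is transitive and is preserved by forming composites.

**Lemma 2 (Storage).** *Every system can be stored in finitely many squits.*

*Proof.* Let $X=(G,\Lambda)$ and $\Xi=G\setminus\Lambda$. By adjoining a squit we may assume that $\Xi\neq\emptyset$ and $\dim G\ge2$.

*First step.* For $s\in\Xi$ let $X_s=(G,G\setminus\{s\})$. We store $X$ in the composite of the $X_s$. Put
$$(\mathcal Ef)\big((g_s)_{s\in\Xi}\big)=f\Big(\sum_s g_s\Big),$$
and let $(\mathcal DF)(g)$ be the average of $F$ over the tuples with sum $g$. Both maps preserve nonnegativity and $e$, and $\mathcal D\mathcal E=\mathrm{id}$.

The map $\mathcal E$ sends $\chi_t$ to $\bigotimes_s\chi_t$, which is in the spectrum of the composite when $t\in\Lambda$. The map $\mathcal D$ sends $\bigotimes_s\chi_{t_s}$ to zero unless all the $t_s$ have a common value $t$, and then to $\chi_t$. In the latter case $t=t_s\ne s$ for every $s\in\Xi$, so $t\in\Lambda$. Hence both maps are channels.

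*Second step.* Choose linear coordinates $(x,a)\in\mathbb F_2\times\mathbb F_2^r$ on $G$ with $\chi_s=(-1)^x$. Then $X_s$ is a box with one input bit. We store it in squits indexed by $v\in\mathbb F_2^r$, with inputs $x_v$ and outputs $c_v$. Put $\sigma(c)=\sum_vc_vv$.

The decoding is a wiring: on input $x$, feed $x$ to every squit and return $\sigma(c)$. For the encoding, write
$$f(\xi,a)=e(f)+\sum_{t\ne0}f_\xi(t)\chi_t(a),\qquad \xi\in\{0,1\},$$
and define
$$\mathcal Ef=e(f)+\sum_{\xi}\sum_{t\ne0}f_\xi(t)\prod_{v:\,t\cdot v=1}\mathbf 1[x_v=\xi]\,(-1)^{c_v}.$$
Each factor belongs to the space of a squit and has mean zero. So $\mathcal Ef$ is no-signalling and $e(\mathcal Ef)=e(f)$.

To check nonnegativity, fix the inputs and consider the subspaces
$$U_\xi=\{t:\ t\cdot v=0\text{ for every }v\text{ with }x_v\ne\xi\}.$$
The product in $\mathcal Ef$ equals $\chi_t(\sigma(c))$ if $t\in U_\xi$, and zero otherwise.

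For any nonzero $t,t'$ there is a $v$ with $t\cdot v=t'\cdot v=1$. If $t\in U_0$ and $t'\in U_1$, this $v$ would have both $x_v=0$ and $x_v=1$. Hence at most one of the two subspaces is nonzero.

Choose $\xi$ with $U_{1\oplus\xi}=\{0\}$. Then $\mathcal Ef$ is the average of $f(\xi,\cdot)$ over the coset $\sigma(c)+U_\xi^\perp$, so it is nonnegative when $f$ is. If all inputs equal $\xi$, then $\mathcal Ef=f(\xi,\sigma(c))$. Thus the decoding recovers $f$. ∎

The second step adapts the use of intersecting codes in the oblivious transfer reduction of Brassard, Crépeau and Sántha [14]. Boxes whose alphabet sizes are not powers of two need no separate treatment: they are stored in larger boxes by duplicating inputs and adding unused outputs.

### 1.3 Storing channels in states

Given systems $X$ and $Y$, let $[X,Y]$ be the system with group $G_X\times G_Y$ and spectrum
$$\{(t,u):t\notin\Lambda_X\}\ \cup\ \big(\Lambda_X\times(\Lambda_Y\setminus\{0\})\big)\ \cup\ \{(0,0)\}.\tag{1}$$

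**Lemma 3 (Programming).** *The formula $\mathrm{ev}(k\otimes f)(h)=\mathbb E_g[k(g,h)f(g)]$ defines a channel $\mathrm{ev}:[X,Y]\,X\to Y$. For every channel $\mathcal T:MX\to Y$ there is a channel $\mathcal T^\sharp:M\to[X,Y]$ with $\mathcal T=\mathrm{ev}\circ(\mathcal T^\sharp\otimes\mathrm{id})$.*

*Proof.* On a general function, $\mathrm{ev}$ acts as $F(g,h,g')\mapsto\mathbb E_gF(g,h,g)$, so it preserves nonnegativity. On characters,
$$\mathrm{ev}(\chi_{(t,u)}\otimes\chi_{t'})=\delta_{t,t'}\,\chi_u .\tag{2}$$
If $t=t'\in\Lambda_X$, then Eq. (1) gives $u\in\Lambda_Y$, with $u=0$ only if $t=0$. Hence $\mathrm{ev}$ maps into $V_Y$ and preserves $e$.

Let $\kappa\ge 0$ be a kernel of $\mathcal T$ and put $(\mathcal T^\sharp\mu)(g,h)=\mathbb E_m[\kappa(m,g,h)\mu(m)]$. This map preserves nonnegativity. For $\mu\in V_M$ and $t\in\Lambda_X$,
$$\mathbb E_g\big[(\mathcal T^\sharp\mu)(g,\cdot)\,\chi_t(g)\big]=\mathcal T(\mu\otimes\chi_t).$$
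The right side belongs to $V_Y$ and has mean $e(\mu)\delta_{t,0}$. So $\mathcal T^\sharp\mu$ has its spectrum within (1) and has mean $e(\mu)$. The same equation gives the factorization. ∎

## Chapter 2. Bit Commitment

We first define interactive protocols. We then show that the strategies of each party are described by the states of a single system.

### 2.1 A Formal Definition

An *interface* is a finite list of systems $Z_1,\dots,Z_m$, the messages, each with a designated sender. Aborts and early stops are modelled by padding with dummy messages.

A *strategy* for a party consists of memory systems $M_0,\dots,M_m$, with $M_0$ trivial, and channels
$$\mathcal T_j:M_{j-1}\to Z_jM_j\ \text{ if the party sends }Z_j,\qquad \mathcal T_j:M_{j-1}Z_j\to M_j\ \text{ otherwise}.$$
There is no trusted shared state.

**Definition 2 (Protocol).** A bit commitment protocol has an interface divided into a *commitment phase* and an *opening phase*. It specifies strategies $\alpha^0,\alpha^1$ for Alice, and a strategy for Bob that ends with a verdict in $\{0,1,\text{reject}\}$.

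- It is *$\eta$-correct* if $\alpha^b$ leads to the verdict $b$ with probability at least $\eta$, for both $b$. It is perfectly correct if $\eta=1$.
- $P_B$ is the supremum of the probability that a dishonest Bob guesses an honest Alice's uniformly random bit at the end of the commitment phase. The protocol is *perfectly concealing* if $P_B=1/2$.
- A dishonest Alice is told a target $b$ only after the commitment phase. Let $p_b$ be the probability that honest Bob's verdict is then $b$. We let $P_A$ be the supremum of $(p_0+p_1)/2$.

By Lemma 2, any memory can be replaced by squits. So can any message, if the honest sender applies $\mathcal E$ and the honest receiver applies $\mathcal D$. A dishonest party can translate a strategy between the two versions by applying $\mathcal E$ and $\mathcal D$ locally, so $\eta$, $P_A$ and $P_B$ do not change. We may therefore use all systems of Definition 1 while proving statements about the full theory.

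### 2.2 Strategies Are States

Fix an interface, write $(G_j,\Lambda_j)$ for $Z_j$, and put $G=\prod_jG_j$. Call $t=(t_1,\dots,t_m)\in G$ *admissible* if $t_j\in\Lambda_j$ for every $j$.

**Definition 3 (Owner).** Every nonzero $t\in G$ is owned by one party.

- If $t$ is not admissible, its owner is the **receiver of the first** message with $t_j\notin\Lambda_j$.
- If $t$ is admissible, its owner is the **sender of the last** message with $t_j\ne0$.

Let $\mathsf A$ be the system with group $G$ whose spectrum consists of $0$ and the elements owned by Alice. Define $\mathsf B$ in the same way for Bob.

The second rule expresses the familiar causality constraints on quantum strategies [15]. The first rule is the additional constraint needed for boxes.

For a strategy $\alpha$ and an admissible $t$, define a number $\alpha(t)$ as follows. Insert $\chi_{t_j}$ in each received message, apply $f\mapsto\hat f(t_j)$ to each sent message, and apply $e$ to the final memory. A function $R$ on $G$ *represents* $\alpha$ if $\hat R(t)=\alpha(t)$ for all admissible $t$.

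Bob's classical output $k\in K$ is treated as one more message, sent by him at the end.

**Lemma 4 (Probability rule).** *Let a state $R$ of $\mathsf A$ represent Alice's strategy $\alpha$. Let a state $Q$ of $\mathsf B$, for the interface extended by $K$, represent Bob's strategy $\beta$. With $q_k(g)=Q(g,k)/|K|\ge0$, the probability of the output $k$ is $\mathbb E[Rq_k]$.*

*Proof.* On each message wire, expand the identity as $f=\sum_{t_j\in\Lambda_j}\hat f(t_j)\chi_{t_j}$. The density of the output then has Fourier coefficients
$$u\mapsto\sum_{t\text{ admissible}}\alpha(t)\beta(t,u).$$
If $t$ is not admissible, $t$ and $(t,u)$ have the same owner, so $\hat R(t)\hat Q(t,u)=0$. The sum therefore equals $\sum_{t\in G}\hat R(t)\hat Q(t,u)$. By Parseval's identity the density is $k\mapsto\mathbb E_g[R(g)Q(g,k)]$. ∎

**Theorem 1 (Strategies are states).** *Every strategy of Alice is represented by a state of $\mathsf A$. Every state of $\mathsf A$ represents a strategy of Alice whose memories are made of squits. The same holds for Bob and $\mathsf B$.*

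*Proof.* Let $\mathsf A_j$ be Alice's system for the interface $Z_{j+1},\dots,Z_m$. Thus $\mathsf A_0=\mathsf A$ and $\mathsf A_m$ is trivial. For $(t_j,t')\in G_j\times\prod_{i>j}G_i$, Definition 3 gives three cases:

- if $t_j\notin\Lambda_j$, the owner is the receiver of $Z_j$;
- if $t_j\in\Lambda_j$ and $t'\ne0$, the owner is that of $t'$;
- if $t_j\in\Lambda_j\setminus\{0\}$ and $t'=0$, the owner is the sender of $Z_j$.

Comparing with Definition 1 and Eq. (1), we find
$$\mathsf A_{j-1}=Z_j\,\mathsf A_j\ \text{ if Alice sends }Z_j,\qquad \mathsf A_{j-1}=[Z_j,\mathsf A_j]\ \text{ if she receives it}.$$

Given a state $R$ of $\mathsf A$, define the *canonical strategy* as follows. Alice prepares $R$ and keeps the memory $\mathsf A_j$ after step $j$. To send $Z_j$, she hands over the first factor of $Z_j\mathsf A_j$. On receiving $Z_j$, she applies $\mathrm{ev}$.

Evaluate this strategy at an admissible $t$. By Eq. (2), step $j$ keeps only those characters in the expansion of $R$ whose $j$-th entry is $t_j$. The value is therefore $\hat R(t)$, so $R$ represents the strategy. Lemma 2 turns its memories into squits.

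Conversely, take any strategy $(\mathcal T_j)$. Define channels $\Phi_j:M_j\to\mathsf A_j$ by descending induction, with $\Phi_m=e$ and
$$\Phi_{j-1}=(\mathrm{id}\otimes\Phi_j)\mathcal T_j\ \text{ if Alice sends }Z_j,\qquad \Phi_{j-1}=(\Phi_j\mathcal T_j)^\sharp\ \text{ otherwise}.$$
In both cases, $\mathcal T_j$ followed by $\Phi_j$ equals $\Phi_{j-1}$ followed by the $j$-th canonical step. For a received message this is Lemma 3. Hence the strategy, with its final memory discarded, equals the canonical strategy of the state $\Phi_0(1)$. That state represents it. ∎

## Chapter 3. No Bit Commitment in PR-Boxes

Throughout this Chapter both parties work in the full theory. We prove the no-go theorem, illustrate it on the tripartite protocol of Ref. [9], and show that the bound cannot be improved.

### 3.1 Any Number of Rounds

The use of Bob's dual program to build an attack for Alice follows Sikora and Selby [10]. Theorem 1 supplies the two facts that interaction requires: Bob's strategies form an explicit linear program, and its dual solution yields a strategy that Alice can carry out.

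**Theorem 2 (No bit commitment).** *In every $\eta$-correct protocol, Alice has a strategy with*
$$p_0,\ p_1\ \ge\ \frac{\eta}{2P_B}.$$
*Hence $P_AP_B\ge\eta/2$. If the protocol is perfectly concealing, she can choose $b$ after the commitment phase and reproduce $\alpha^b$ exactly.*

*Proof.* Write $g$ and $h$ for the group variables of the commitment and opening phases. Write $t$ and $u$ for the corresponding Fourier indices. Let the state $R^b(g,h)$ represent $\alpha^b$, and put $r^b(g)=\mathbb E_hR^b(g,h)$.

The indices $t$ and $(t,0)$ have the same owner. Moreover, inserting states in the later channels and discarding their outputs amounts to discarding the memory. So $r^b$ is a state representing the commitment part of $\alpha^b$.

*Bob's program.* Divide the commitment indices owned by Alice into the inadmissible ones, $\mathcal N$, and the admissible ones, $\mathcal C$. Append Bob's guess as a final bit. In the extended interface Alice owns $(t,0)$ and $(t,1)$ for $t\in\mathcal N$, and $(t,0)$ for $t\in\mathcal C$. She owns nothing else.

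By Theorem 1 and Lemma 4, $P_B$ is the maximum of $\frac12\sum_b\mathbb E[r^bq_b]$ over functions $q_0,q_1\ge0$ with
$$\hat q_0=\hat q_1=0\ \text{ on }\mathcal N,\qquad \hat q_0+\hat q_1=0\ \text{ on }\mathcal C,\qquad \mathbb E[q_0+q_1]=1 .$$
This linear program is feasible and bounded. By strong duality there are $\psi_0,\psi_1\in\mathrm{span}\{\chi_t:t\in\mathcal N\}$ and $\varphi\in\mathrm{span}\{\chi_t:t\in\mathcal C\}$ such that, with $\lambda=P_B$,
$$W_b:=\lambda+\varphi+\psi_b\ \ge\ \tfrac12r^b\qquad(b=0,1).\tag{3}$$
In particular, $\hat W_0(t)=\hat W_1(t)$ for every admissible $t$.

*Alice's attack.* Define
$$S_b(g,h)=\frac1\lambda\Big(\tfrac12R^b(g,h)+W_b(g)-\tfrac12r^b(g)\Big).$$
By Eq. (3),
$$S_b\ge \frac{R^b}{2\lambda}\ge0.\tag{4}$$
The coefficient $\hat S_b(t,u)$ equals $\hat R^b(t,u)/(2\lambda)$ if $u\ne0$, and $\hat W_b(t)/\lambda$ if $u=0$. Thus $S_b$ has mean $1$, and its other nonzero coefficients are owned by Alice. It is a state of $\mathsf A$.

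Now insert between the two phases a classical bit received by Alice, her target. Put $S(g,b,h)=S_b(g,h)$, so that
$$\hat S(t,\epsilon,u)=\tfrac12\big(\hat S_0(t,u)+(-1)^\epsilon\hat S_1(t,u)\big),\qquad\epsilon\in\{0,1\}.$$
A nonzero index $(t,\epsilon,u)$ has the same owner as $(t,u)$, except when $\epsilon=1$, $u=0$ and $t$ is admissible. In that case
$$\hat S(t,1,0)=\frac{\hat W_0(t)-\hat W_1(t)}{2\lambda}=0.$$
So $S$ is a state of Alice's system for the enlarged interface. By Theorem 1 it represents a strategy, and this strategy receives $b$ only after the commitment phase.

The value $b$ of the inserted bit is the state $1+(-1)^b\chi_1$. Once it is supplied, the strategy has values $\hat S(t,0,u)+(-1)^b\hat S(t,1,u)=\hat S_b(t,u)$, so it is represented by $S_b$. Let $q_b^{\rm hon}\ge0$ correspond to honest Bob's verdict $b$. Lemma 4 and Eq. (4) give
$$p_b=\mathbb E[S_bq^{\rm hon}_b]\ge\frac1{2\lambda}\mathbb E[R^bq^{\rm hon}_b]\ge\frac{\eta}{2P_B}.$$

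Finally, if $\lambda=1/2$, the nonnegative function $W_b-r^b/2$ has mean zero and so vanishes. Then $S_b=R^b$. ∎

### 3.2 The Tripartite Protocol

The candidate protocol of Ref. [9] encodes $b$ in the box that outputs uniformly random bits subject to
$$a_1\oplus a_2\oplus a_3=x\,f_b(y,z),\qquad f_0(y,z)=yz,\quad f_1(y,z)=y\oplus z.$$
Bob holds the squit with input $x$. No local reversible transformation connects the two boxes, but Theorem 2 guarantees a perfect attack, and here it has a simple form.

Alice gives Bob half of an ordinary PR box, whose outputs add up to the product of its inputs. At the opening she applies to her half the map from one squit to two given by
$$P'(a_2,a_3|y,z)=\tfrac12\,P\big(a_2\oplus a_3\,\big|\,f_b(y,z)\big).$$
The map is linear and positive. Summing over either output gives $1/2$, so it is a channel. The resulting state is exactly the honest box for $b$.

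### 3.3 The Optimal Trade-off

**Theorem 3 (Optimality).** *For every $p\in[1/2,1]$ and $\varepsilon>0$ there is a perfectly correct protocol with*
$$P_B\le p,\qquad P_A\le\frac1{2p}+\varepsilon .$$
*Its commitment is one message made of squits, and its opening is one classical message.*

*Proof.* Let $F=\mathbb F_2^d$ and $n=2^d\ge2/\varepsilon$. Let $Y$ be the system with group $F\times F$ and spectrum $\{(t_0,t_1):t_0=0\text{ or }t_1=0\}$. Thus $V_Y$ consists of the functions $f_0(h_0)+f_1(h_1)$. The inclusion of $V_Y$ among all functions on $F\times F$ is a measurement with outcome $(h_0,h_1)$.

Choose $L\subseteq F$ with $|L|=\lceil n/(2p)\rceil$, and put $\theta=|L|/n\ge1/2$. As in Ref. [7], the bit selects one of two ensembles.

**COMMIT:** Alice draws $k$ uniformly from $L$ and sends $Y$ in the state $n\,\mathbf 1[h_b=k]$.

**REVEAL:** Alice sends $(b,k)$. Bob measures $(h_0,h_1)$ and accepts $b$ if $k\in L$ and $h_b=k$.

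Correctness is immediate.

*Bob's cheating.* He receives the state $\rho_b=\theta^{-1}\mathbf 1[h_b\in L]$, which is bounded by $\theta^{-1}$ times the constant state $1$. For any measurement with effects $m_0,m_1$,
$$\tfrac12\sum_bm_b(\rho_b)\le\frac{(m_0+m_1)(1)}{2\theta}=\frac1{2\theta}\le p .$$

*Alice's cheating.* Let $\omega$ be the marginal state of $Y$. For target $b$, let $\omega_{b,k}$ be the unnormalized state of $Y$ when she announces $(b,k)$. These are nonnegative elements of $V_Y$ with $\sum_k\omega_{b,k}\le\omega$, and
$$p_b=\sum_{k\in L}\mathbb E\big[\omega_{b,k}\mathbf 1[h_b=k]\big].$$

Any nonnegative $\nu\in V_Y$ can be written as $f_0(h_0)+f_1(h_1)$ with $\min f_1=0$. Then $f_0(k)=\min_{h_1}\nu(k,h_1)\ge0$, and so
$$\mathbb E\big[\nu\,\mathbf 1[h_0=k]\big]=\frac{f_0(k)+\mathbb Ef_1}{n}\le\frac{\min_{h_1}\nu(k,h_1)+\mathbb E\nu}{n}.\tag{5}$$

Write $\omega=c+u_0(h_0)+u_1(h_1)$ with $\min u_0=\min u_1=0$. Then $0\le c\le1$ and $c+\mathbb Eu_0+\mathbb Eu_1=1$. Apply Eq. (5), or its version with the coordinates exchanged, to each $\omega_{b,k}\le\omega$. This gives
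$$p_b\le\frac1n\sum_{k\in L}\big(c+u_b(k)\big)+\frac1n\le\theta c+\mathbb Eu_b+\frac1n .$$
Therefore $p_0+p_1\le1+(2\theta-1)c+2/n\le2\theta+2/n$, and
$$P_A\le\theta+\frac1n\le\frac1{2p}+\frac2n .$$
Storing $Y$ in squits, as in Section 2.1, completes the proof. ∎

**Corollary 1.** *Over perfectly correct protocols in the full theory, the infimum of $\max(P_A,P_B)$ is $1/\sqrt2$.*

For comparison, the quantum optimum is about $0.739$, and classical protocols cannot go below $3/4$ [16].

## Chapter 4. Bit Commitment with Single-Use Boxes

We now keep all states and all measurements and restrict only the transformations. Secure commitment becomes possible, although neither party trusts the boxes prepared by the other.

### 4.1 The Single-Use Theory

**Definition 4 (Single-use theory).** A party holds boxes and a classical record. Depending on the record, the party makes finitely many moves of these kinds:

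1. prepare fresh boxes in any joint no-signalling state;
2. apply any measurement to a set of boxes, which consumes them and adds the outcome to the record;
3. turn a set of boxes into one box by any channel;
4. send boxes or classical data.

This includes the usual adaptive wirings, as well as the measurements that are not wirings [13].

### 4.2 Unconditionally Secure Bit Commitment

The following steps are performed in parallel for $i=1,\dots,n$.

**COMMIT:**

1. Alice prepares a PR box, keeps one half $M_i$ and sends the other half $Y_i$. Bob feeds a uniform bit $z_i$ to $Y_i$ and records the output $w_i$.
2. Bob draws uniform bits $s_{i,0},s_{i,1}$. He sends a squit $X_i$ that answers $s_{i,x}$ on input $x$.
3. Alice feeds a uniform bit $x_i$ to $X_i$ and obtains $a_i$. She feeds $a_i\oplus x_i\oplus b$ to $M_i$ and obtains $r_i$. She sends $y_i=r_i\oplus a_i$.

**REVEAL:**

1. Alice sends $b$ and all pairs $(x_i,a_i)$.
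2. Bob computes $c_i=w_i\oplus y_i$. He accepts $b$ if, for every $i$,
$$a_i=s_{i,x_i}\qquad\text{and}\qquad c_i=\begin{cases}a_i&\text{if }z_i=0,\\ x_i\oplus b&\text{if }z_i=1.\end{cases}$$

The third commitment step is the simulation of oblivious transfer of Wolf and Wullschleger [17], applied to the pair $(a_i,x_i\oplus b)$. Used alone, that simulation lets Alice postpone her input [8]. Buhrman *et al.* [5] force her to act by means of trusted boxes. Here she is forced by Bob's squits.

**Theorem 4 (Secure bit commitment).** *The protocol is perfectly correct. It is perfectly concealing, even against a Bob who works in the full theory. If Alice is confined to the single-use theory during the commitment phase, then*
$$p_0+p_1\le1+(7/8)^n ,$$
*whatever channels she uses at the opening.*

*Proof.* The PR relation gives $r_i\oplus w_i=(a_i\oplus x_i\oplus b)z_i$. Hence $c_i=a_i\oplus(a_i\oplus x_i\oplus b)z_i$, which proves correctness.

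*Concealing.* Alice's first step does not involve $b$. Her third step is a product of measurements on the pairs $M_iX_i$, with outcomes $y_i$. It suffices to show that each of these measurements is independent of $b$.

Products of deterministic squit states span $V_{M_iX_i}$. So let $X_i$ answer $(s_0,s_1)$ and let $M_i$ answer $(m_0,m_1)$.

- If $s_0=s_1$, the input $\tau$ of $M_i$ is uniform and $y_i=s_0\oplus m_\tau$.
- If $s_0\ne s_1$, then $s_x\oplus x=s_0$ for both $x$. The input of $M_i$ is fixed and $a_i$ is uniform, so $y_i$ is uniform.

In both cases the distribution of $y_i$ does not depend on $b$.

*Binding.* After the first message, Alice sends only classical data. A move of the third kind can thus be postponed, either to the opening or until the resulting box is measured. In the latter case it becomes part of that measurement.

By Lemma 1, every effect is a nonnegative combination of the effects that specify an input and an output for each measured box. Splitting the outcomes accordingly gives a finer measurement. We may let Alice use it, since she can ignore the extra data.

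Her record $v$ at the end of the commitment then determines $y$, together with an input and an output for every consumed box. Let $I$ be the set of indices for which $X_i$ was consumed, and let $\xi_i$ be its recorded input.

Given $z$ and $s$, the outcome $(v,w)$ leaves the remaining boxes prepared by Alice in an unnormalized state
$$\mathbf 1[\,v\text{ agrees with }s\,]\ \Gamma(v,w|z).$$
Here $\Gamma$ does not depend on $s$, because the $X_i$ are deterministic and she reads them only through the recorded answers. By no-signalling, $\sum_w\Gamma(v,w|z)$ does not depend on $z$. The unconsumed $X_i$ are still in their initial states. Two facts follow.

- **(a)** The string $z$ is uniform and independent of $v$.
- **(b)** Given $(v,z,w)$, the bits $s_{i,1\oplus\xi_i}$ for $i\in I$ and the bits $s_{i,0},s_{i,1}$ for $i\notin I$ are uniform and independent. Alice's remaining systems do not depend on the bits of the first family.

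Fix $(v,z,w)$, which also fixes every $c_i$. Define
$$J=\{i\notin I:z_i=0\},\qquad D=\{i\in I:z_i=1\},\qquad D_b=\{i\in D:c_i\oplus b\ne\xi_i\}.$$
The sets $D_0$ and $D_1$ partition $D$. Bob can accept $b$ only if two events occur.

First, $c_i\in\{s_{i,0},s_{i,1}\}$ must hold for every $i\in J$. By (b) this has probability $(3/4)^{|J|}$.

Second, for every $i\in D_b$ Alice must announce $x_i=c_i\oplus b=1\oplus\xi_i$, together with the correct value of $s_{i,1\oplus\xi_i}$. By (b) this has probability at most $2^{-|D_b|}$, even given all the bits $s_{i,x}$ with $i\notin I$.

The conditional probability of accepting $b$ is therefore at most $(3/4)^{|J|}2^{-|D_b|}$. One of the two sets $D_b$ has size at least $|D|/2$, and $2^{-1/2}<3/4$. So the two conditional acceptance probabilities add up to at most
$$1+(3/4)^{|J|+|D|}.$$

By (a), given $v$, each index belongs to $J\cup D$ independently with probability $1/2$. The expectation of the last term is $(\tfrac12+\tfrac12\cdot\tfrac34)^n=(7/8)^n$. ∎

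*Remark.* In the full theory this protocol is broken, as Theorem 2 requires. Consider the map on the two squits $X_iM_i$ given by
$$P'(y;x,a\,|\,b)=\tfrac12\,P\big(a,\ y\oplus a\ \big|\ x,\ a\oplus x\oplus b\big).$$
The concealing argument shows that the marginal of $y$ does not depend on $b$. So this is a channel that outputs the bit $y$ and a box with input $b$ and output $(x,a)$. Alice announces $y$ and queries the box at the opening. For each fixed $b$ the map is a wiring, but Theorem 4 shows that single-use moves cannot implement it before $b$ is known.

## Conclusions

We have proved that bit commitment is impossible in the full theory of no-signalling boxes, without the three restrictions of Ref. [9] and for any finite number of rounds. For perfectly correct protocols the exact trade-off is $P_AP_B=1/2$, and one commitment message suffices to approach it.

With the same states and measurements, single-use boxes admit a perfectly concealing and exponentially binding protocol. This is a theory with entanglement and secure commitment. It restricts the dynamics, whereas the framework of Ref. [7] admits all positive maps. Together, the two results show that states and measurements alone do not determine whether bit commitment is possible.

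Our no-go theorem concerns finite protocols without trusted devices or relativistic constraints. The attack uses a finite but possibly very large memory. Whether it can be made efficient for efficient protocols remains open.

## References

[1] D. Mayers, Phys. Rev. Lett. 78, 3414 (1997); H.-K. Lo and H. F. Chau, Phys. Rev. Lett. 78, 3410 (1997).

[2] G. Chiribella, G. M. D'Ariano and P. Perinotti, *Probabilistic theories with purification*, Phys. Rev. A 81, 062348 (2010).

[3] S. Popescu and D. Rohrlich, *Quantum nonlocality as an axiom*, Found. Phys. 24, 379 (1994).

[4] J. Barrett, *Information processing in generalized probabilistic theories*, Phys. Rev. A 75, 032304 (2007).

[5] H. Buhrman, M. Christandl, F. Unger, S. Wehner and A. Winter, *Implications of superstrong nonlocality for cryptography*, arXiv:quant-ph/0504133.

[6] S. Winkler, J. Wullschleger and S. Wolf, *Bit commitment from non-signaling correlations*, arXiv:0811.3589.

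[7] H. Barnum, O. C. O. Dahlsten, M. Leifer and B. Toner, *Nonclassicality without entanglement enables bit commitment*, arXiv:0803.1264.

[8] A. J. Short, N. Gisin and S. Popescu, *The physics of no-bit-commitment: generalized quantum non-locality versus oblivious transfer*, Quantum Inf. Process. 5, 131 (2006).

[9] L. Giannelli, *Bit Commitment in Operational Probabilistic Theories*, arXiv:2101.09171.

[10] J. Sikora and J. Selby, *Simple proof of the impossibility of bit commitment in generalized probabilistic theories using cone programming*, Phys. Rev. A 97, 042302 (2018).

[11] M. Winczewski, T. Das, J. H. Selby, K. Horodecki, P. Horodecki, Ł. Pankowski, M. Piani and R. Ramanathan, *Complete extension: the non-signalling analog of quantum purification*, arXiv:1810.02222.

[12] J. Sikora and J. H. Selby, *On the impossibility of coin-flipping in generalized probabilistic theories via discretizations of semi-infinite programs*, arXiv:1901.04876.

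[13] A. J. Short and J. Barrett, *Strong nonlocality: a trade-off between states and measurements*, arXiv:0909.2601.

[14] G. Brassard, C. Crépeau and M. Sántha, *Oblivious transfers and intersecting codes*, IEEE Trans. Inf. Theory 42, 1769 (1996).

[15] G. Gutoski and J. Watrous, *Toward a general theory of quantum games*, STOC 2007; G. Chiribella, G. M. D'Ariano and P. Perinotti, *Theoretical framework for quantum networks*, Phys. Rev. A 80, 022339 (2009).

[16] A. Chailloux and I. Kerenidis, *Optimal bounds for quantum bit commitment*, arXiv:1102.1678.

[17] S. Wolf and J. Wullschleger, *Oblivious transfer and quantum non-locality*, arXiv:quant-ph/0502030.
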